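\documentclass[leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{topsep=1ex,label=\textup{(\alph*)}}
\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemm}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defs}[equation]{Definitions}
\newtheorem{exam}[equation]{Example}
\newcommand\CC{\mathbf C}
\newcommand\RR{\mathbf R}
\newcommand\ZZ{\mathbf Z}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\cO{\mathcal O}
\newcommand\fm{\mathfrak m}
\newcommand\fn{\mathfrak n}
\newcommand\sA{\mathsf A}
\newcommand\sB{\mathsf B}
\newcommand\sP{\mathsf P}
\newcommand\sQ{\mathsf Q}
\newcommand\inv{^{-1}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\gr{gr}

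\begin{document}

\title{Recovering a quotient from its smooth crossed product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58H05, 58B34, 58A40, 16D90, 53C12}

\begin{abstract}
Let $H$ be a countable dense subgroup of a simply connected Lie group $G$. We prove that the crossed product $C_c^\infty(G)\rtimes H$, as an abstract algebra up to Morita equivalence, is a complete invariant of the diffeological space $G/H$. More generally, among Hausdorff holonomy pseudogroups, those of Riemannian foliations, of minimal foliations, and of foliations with finite holonomy groups are determined by their smooth convolution algebras.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The quotient of a Lie group $G$ by a dense subgroup $H$ has trivial topology, and two substitutes for that topology have been in use since the 1980s. Souriau's is the quotient diffeology. Connes' is a crossed product algebra, considered up to Morita equivalence \cite{Con85}. Clark and Ziegler \cite{CZ} showed that the de Rham complex of the first is the Chevalley--Eilenberg complex of $\mathfrak g/\mathfrak h$, and Lin \cite{Lin} has related their computation to Riemannian foliations. They also pointed out that, already for an irrational winding, its cohomology differs from the periodic cyclic cohomology of the second. This raises the question whether the two theories contain the same information. Does the algebra determine the space?

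For the completed algebras that are usually studied, it does not: \eqref{completion} gives two quotients of different dimensions with the same $C^*$-algebra and the same Schwartz algebra. We prove that before completion it does, and not only for $G/H$. By a \emph{pseudogroup} we mean an effective étale Lie groupoid, Hausdorff and second countable (§\ref{vocabulary}). It is \emph{minimal} if all its orbits are dense. A point is \emph{isometric} if its isotropy group preserves a germ of Riemannian metric, as every finite group does.

\begin{theo}\label{main}
Let $\cG$ and $\cH$ be pseudogroups on manifolds $X$ and $Y$.
\begin{enumerate}
\item If the convolution algebras $C_c^\infty(\cG)$ and $C_c^\infty(\cH)$ are Morita equivalent, then $\cG$ and $\cH$ are equivalent over dense open invariant subsets of $X$ and $Y$ which contain all isometric points.
\item Suppose that $\cG$ is minimal, or that all its points are isometric. Then the two algebras are Morita equivalent if and only if $\cG$ and $\cH$ are equivalent.
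\end{enumerate}
\end{theo}

The hypothesis is purely algebraic. No topology, involution or commutative subalgebra is assumed to be preserved. For group actions the conclusion becomes conjugacy:

\begin{coro}\label{actions}
Let countable groups $\Gamma$ and $\Delta$ act on simply connected manifolds $X$ and $Y$, with no element $\ne1$ fixing a nonempty open set pointwise. Suppose that the first action is minimal, or isometric, or has finite stabilizers. Then $C_c^\infty(X)\rtimes\Gamma$ and $C_c^\infty(Y)\rtimes\Delta$ are Morita equivalent if and only if some diffeomorphism $X\to Y$ conjugates $\Gamma$ onto $\Delta$.
\end{coro}

\begin{coro}\label{dense}
Let $H\subset G$ and $H'\subset G'$ be countable dense subgroups of simply connected Lie groups. The following are equivalent:
\begin{enumerate}
\item $C_c^\infty(G)\rtimes H$ and $C_c^\infty(G')\rtimes H'$ are Morita equivalent;
\item these two algebras are isomorphic;
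\item the diffeological spaces $G/H$ and $G'/H'$ are diffeomorphic;
\item some isomorphism of Lie groups $G\to G'$ maps $H$ onto $H'$.
\end{enumerate}
\end{coro}

Any quotient of a connected Lie group by a dense subgroup with countably many arc components has this form. One passes to the universal cover and divides by the identity component of the subgroup, which is closed and normal there \cite[Appendix~A]{CZ}. So the algebra determines $\mathfrak g/\mathfrak h$ and the whole de Rham complex.

The model case is $\RR/(\ZZ+\alpha\ZZ)$. Donato and Iglesias \cite{DI} classified these spaces up to diffeomorphism, Rieffel \cite{Rie} classified their $C^*$-algebras up to Morita equivalence, and both found the $\mathrm{GL}_2(\ZZ)$-orbit of $\alpha$. Half of this coincidence has long been explained: equivalent pseudogroups have Morita equivalent algebras \cite{Mr99}, and diffeomorphic orbifolds or quasifolds have equivalent pseudogroups \cite{IL,IP,KM}. In the other direction, an orbifold is determined by its ring of invariant functions \cite{Wat}, but $G/H$ has only constant functions. The general reconstruction theorems known to us start from more than the algebra. They use a distinguished commutative subalgebra \cite{Ren,Ste}, a coproduct \cite{Mr07}, or an $L^p$-norm with $p\ne2$ \cite{CGT}. Theorem \eqref{main} is closer in spirit to Gabriel's reconstruction of a scheme from its category of sheaves \cite{Gab}.

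Our starting point is that points can be recognized by size. A module of countable dimension over $C^\infty_c(Y)$ lives on finite jets, by the resolvent argument of Amitsur \cite{Ami}. Baire's theorem then bounds supports uniformly, much as in the rigidity theory of Roe algebras \cite{SW,BF}, and this lets us localize a Morita equivalence at a pair of points. Points with isotropy need a second argument, in which we carry the Euler vector field across the equivalence. Scaling was used for orbit spaces of finite groups in \cite{Bie}; here the groups may be infinite.

We do not know whether (\ref{main}b) holds for every pseudogroup. What (\ref{main}a) leaves undecided is a closed nowhere dense set of orbits, all with infinite isotropy preserving no metric. Nor do we treat non-Hausdorff groupoids.

After fixing terms in §\ref{vocabulary}, we localize in §\ref{germs}, and treat free points in §\ref{free} and isometric points in §\ref{isometric}. The proofs end in §\ref{proofs}, and §\ref{examples} has examples and a version for continuous functions. Appendix \ref{pencils} proves the form of the Motzkin--Taussky theorem that we need.

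\section{Groupoid vocabulary}\label{vocabulary}

Manifolds are Hausdorff and second countable. Functions and algebras are complex.

\begin{defs}\leavevmode
\begin{enumerate}
\item A \emph{pseudogroup} on $X$ is an open subgroupoid $\cG$ of the groupoid of germs of local diffeomorphisms of $X$, containing all units. We require it to be Hausdorff and second countable. We write $t$ for the target map and $\cG_x$ for the isotropy group at $x$, and call $x$ \emph{free} if $\cG_x$ is trivial.
\item An \emph{equivalence} from $\cG$ to $\cH$ is a family of diffeomorphisms from open sets of $X$ to open sets of $Y$, whose domains and images meet all orbits, such that $\varphi'\cG\varphi\inv\subset\cH$ and $\varphi'^{-1}\cH\varphi\subset\cG$ for any members $\varphi,\varphi'$. It induces a diffeomorphism of the diffeological quotients.
\item The algebra $C_c^\infty(\cG)$ has the product $(ab)(g)=\sum_{g=g_1g_2}a(g_1)b(g_2)$. It contains $C_c^\infty(X)$ as the functions supported on the units. For a group action it is the crossed product $C_c^\infty(X)\rtimes\Gamma$, made of finite sums $\sum f_\gamma\gamma$.
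\item Two such algebras $A,B$ are \emph{Morita equivalent} if they are the diagonal corners of an algebra $\Lambda=\left(\begin{smallmatrix}A&P\\Q&B\end{smallmatrix}\right)$ with
\[
PQ=A,\qquad QP=B,\qquad AP=P=PB,\qquad BQ=Q=QA.
\]
This is the usual notion for rings that may lack a unit \cite{GS}.
\end{enumerate}
\end{defs}

The Hausdorff condition is automatic if all points are isometric. It means that the units are closed in $\cG$, so any $\gamma\ne1$ in $\cG_x$ has a representative with nowhere dense fixed set. By Baire's theorem, \emph{the free points are dense}. We shall also use that theorem in the form
\begin{equation}\label{Baire}
\textit{a Fréchet space is not a countable union of proper closed subspaces.}
\end{equation}

Let $\cO_x$ be the local ring of smooth germs at $x$, and $\fm_x$ its maximal ideal. A left $C^\infty(X)$-module $M$ has stalks $M_x=\cO_x\otimes_{C^\infty(X)}M$, and $m\in M$ has germs $m_x$. For $A=C_c^\infty(\cG)$ we have
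\[
A_x=\bigoplus_{t(g)=x}\cO_x\,g,\qquad gf=f^gg,\quad\text{where } f^g=f\circ g\inv.
\]

\begin{lemm}\label{masa}\leavevmode
\begin{enumerate}
\item The commutant in $\cO_x\rtimes\cG_x$ of a system of local coordinates is $\cO_x$.
\item Let $u=\sum u_gg$ be a sum over arrows $x'\to x$, with some $u_g(x)\ne0$. If $\psi$ is a germ of diffeomorphism $x\to x'$ and $uf=(f\circ\psi)u$ for all $f\in\cO_{x'}$, then $\psi\in\cG$.
\end{enumerate}
\end{lemm}

\begin{proof}
If $\sum u_\gamma\gamma$ commutes with the coordinates, then $u_\gamma$ vanishes off the fixed set of $\gamma$, so $u_\gamma=0$ for $\gamma\ne1$. In (b) we get $u_g(f^g-f\circ\psi)=0$ for all $f$, so $\psi=g\inv$ when $u_g(x)\ne0$.
\end{proof}

\section{Germs of a Morita equivalence}\label{germs}

Fix $A=C_c^\infty(\cG)$, $B=C_c^\infty(\cH)$ and an algebra $\Lambda$ as above. Each element of $\Lambda$ is fixed on both sides by a compactly supported function on $X\sqcup Y$. So $\Lambda$ is a bimodule over $C^\infty(X\sqcup Y)$. Every statement about $P$ has a \emph{mirror} statement about $Q$, with $X$ and $Y$ exchanged.

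\begin{lemm}\label{countable}
Let $W$ be a $C^\infty(Y)$-module of countable dimension over $\CC$, and let $w\in W$ be fixed by a compactly supported function $\psi$. Then $wf$ depends only on a finite jet of $f$ at finitely many points.
\end{lemm}

\begin{proof}
Let $I$ be the annihilator of $w$, and $Z$ its zero set. This is compact, since $1-\psi\in I$. If $f$ is real, the uncountably many functions $(f-z)\inv$, $z\in\CC\setminus\RR$, are linearly dependent modulo $I$. So $I$ contains a nonzero polynomial in $f$. Thus every real function takes finitely many values on $Z$, and $Z$ is finite.

Adding $|1-\psi|^2$ to finitely many $|h|^2$ with $h\in I$, we get an element of $I$ that is positive outside any given neighborhood of $Z$. Hence $I$ contains all functions vanishing near $Z$, and functions without zeros on $Z$ are invertible modulo $I$. It follows that a real function vanishing on $Z$ has a power in $I$. Apply this to local coordinates at the points of $Z$, suitably cut off, and use Taylor's formula.
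\end{proof}

\begin{lemm}\label{uniform}
Let $p\in P$ and $q\in Q$. There is a compact $K\subset\cG$ containing the supports of all the $pfq$, $f\in C^\infty(Y)$. The map $f\mapsto pfq$ is continuous into the space of smooth functions supported in $K$.
\end{lemm}

\begin{proof}
Take a sequence of functions $\psi\in C_c^\infty(Y)$ equal to $1$ on the members of a compact exhaustion, and write each as a finite sum $\sum q_jp_j$. If $p'\psi=p'$, then $p'=\sum(p'q_j)p_j$. So $P$ is countably generated over $A$. As $A_x/\fm_xA_x$ has the countable basis $t\inv(x)$, the space $P_x/\fm_xP_x$ has countable dimension.

The value $(pfq)(g)$ depends only on the image of $pf$ in that space, for $x=t(g)$. By \eqref{countable} it is continuous in $f$. Hence the $f$ for which $pfq$ is supported in a given compact set form a closed subspace. Now \eqref{Baire} gives $K$, and the closed graph theorem gives continuity.
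\end{proof}

\begin{lemm}\label{rows}
For $\lambda\in\Lambda$ and $x\in X\sqcup Y$ there is a finite set $\Sigma$ such that $\lambda_xf=0$ for all $f$ vanishing near $\Sigma$.
\end{lemm}

\begin{proof}
This is clear for $A$ and $B$, so by symmetry let $\lambda=p\in P$ and $x\in X$. Choose $\psi=\sum q_jp_j\in C_c^\infty(Y)$ with $p\psi=p$. By \eqref{uniform} there is a finite $F\subset t\inv(x)$ such that, for all $f$,
\[
p_xfq_j=\sum_{g\in F}c_{gj}(f)\,g,\qquad\text{and hence}\qquad p_xf=\sum_{g\in F}\sum_jc_{gj}(f)\,gp_j,
\]
with $c_{gj}(f)\in\cO_x$. By \eqref{countable} there is a finite $\Sigma$ such that $gp_jf'\in\fm_xP_x$ for all these $g,j$ and all $f'$ vanishing near $\Sigma$.

Let $f$ vanish near $\Sigma$, and choose such an $f'$ with $ff'=f$. Then
\[
p_xfq_k=\sum_{g,j}c_{gj}(f)\,gp_jf'q_k,\qquad gp_jf'q_k\in\fm_xA_x.
\]
So the ideal $I\subset\cO_x$ generated by the finitely many $c_{gj}(f)$ satisfies $I\subset\fm_xI$. By Nakayama's lemma $I=0$, and $p_xf=0$.
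\end{proof}

Consequently $\Lambda_x=\bigoplus_y\Lambda_{xy}$, where $\Lambda_{xy}$ consists of the elements killed on the right by all functions vanishing near $y$. If $w\in\Lambda_{xy}$, then $w\lambda$ depends only on $\lambda_y$. This defines associative products $\Lambda_{xy}\times\Lambda_{yz}\to\Lambda_{xz}$, and
\[
(\lambda\mu)_{xz}=\sum_y\lambda_{xy}\mu_{yz},
\]
a finite sum. For $x,x'\in X$ we have $\Lambda_{xx'}=\bigoplus_{g:x'\to x}\cO_xg$, and likewise in $Y$. In particular $\Lambda_{xx}=\cO_x\rtimes\cG_x$. For $x\in X$ and $y\in Y$, write $x\sim y$ if $\Lambda_{xy}\ne0$.

\begin{prop}\label{local}
The relation $\sim$ defines a bijection between the orbits of $\cG$ and those of $\cH$. If $x\sim y$, then $\Lambda_{xy}\Lambda_{yx}=\Lambda_{xx}$ and $\Lambda_{yx}\Lambda_{xy}=\Lambda_{yy}$.
\end{prop}

\begin{proof}
Fix $x$. The ideal $I_y=\Lambda_{xy}\Lambda_{yx}$ of $\Lambda_{xx}$ depends only on the orbit of $y$, since arrows are invertible. If $y$ and $y'$ lie in different orbits, then $\Lambda_{yx}\Lambda_{xy'}\subset\Lambda_{yy'}=0$, so $I_yI_{y'}=0$. As $PQ=A$, these ideals add up to $\Lambda_{xx}$. So they are generated by orthogonal central idempotents. By (\ref{masa}a) the center lies in the local ring $\cO_x$. Hence $I_y=\Lambda_{xx}$ for $y$ in exactly one orbit. For $y'$ outside that orbit, $\Lambda_{xy'}=I_y\Lambda_{xy'}=0$ and $\Lambda_{y'x}=\Lambda_{y'x}I_y=0$. The mirror statement completes the proof.
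\end{proof}

Thus $x\sim y$ gives a Morita equivalence between the unital algebras $\cO_x\rtimes\cG_x$ and $\cO_y\rtimes\cH_y$.

\section{Links at free points}\label{free}

A \emph{link} is an element $u\in\Lambda_{xy}$ which has an inverse in $\Lambda_{yx}$ and satisfies $u\,\cO_y\,u\inv=\cO_x$. A diffeomorphism $\varphi:U\to V$ between open sets of $X$ and $Y$ is a \emph{linking map} if, for each $x\in U$, there is an invertible $u\in\Lambda_{x,\varphi(x)}$ with
\begin{equation}\label{intertwine}
uf=(f\circ\varphi)u\qquad\text{for all }f\in\cO_{\varphi(x)}.
\end{equation}

\begin{prop}\label{spread}
Every link $u\in\Lambda_{xy}$ satisfies \eqref{intertwine} for a linking map $\varphi$ with $\varphi(x)=y$.
\end{prop}

\begin{proof}
Choose $p\in P$ and $q\in Q$ with $p_x=u$ and $q_y=u\inv$. For $f\in C^\infty(Y)$ we have $(pfq)_x=ufu\inv\in\cO_x$. So $pfq$ vanishes on $t\inv(U)\setminus X$ for some neighborhood $U$ of $x$. By \eqref{uniform} and \eqref{Baire}, one $U$ serves for all $f$. The mirror statement holds for $qhp$, $h\in C^\infty(X)$. After multiplying $p$ and $q$ on the left by cutoff functions, we may therefore assume that
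\[
\alpha(f):=pfq\in C_c^\infty(X),\qquad\beta(h):=qhp\in C_c^\infty(Y)
\]
for all $f$ and $h$. Moreover $pq=1$ on an open set $U\ni x$, and $qp=1$ on an open set $V\ni y$.

Since $qp$ is a function, it commutes with $f$. Thus
\[
\alpha(f)p=(pq)pf,\qquad\alpha(f)\alpha(f')=(pq)\alpha(ff'),\qquad\alpha(\beta(h))=(pq)^2h.
\]
So at each point of $U$, $\alpha$ is a character of $C^\infty(Y)$, that is, a point evaluation. Hence $\alpha(f)=f\circ\varphi$ on $U$ for a smooth map $\varphi$, and $\varphi(x)=y$. Likewise $\beta(h)=h\circ\varphi'$ on $V$. The third identity and its mirror show that $\varphi$ and $\varphi'$ are mutually inverse once $U$ and $V$ are shrunk. For $x'\in U$ the first identity gives $p_{x'}f=(f\circ\varphi)p_{x'}$. So $p_{x'}\in\Lambda_{x',\varphi(x')}$, and its inverse is $q_{\varphi(x')}$.
\end{proof}

\begin{prop}\label{freelink}
If $x\sim y$ and $x$ is free, then $y$ is free and $\Lambda_{xy}=\cO_xu$ for a link $u$.
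\end{prop}

\begin{proof}
Here $\Lambda_{xx}=\cO_x$ is local. So the finitely generated projective module $\Lambda_{xy}$ is free, of some rank $k$, and $\Lambda_{yy}\cong M_k(\cO_x)$. But $\Lambda_{yy}$ has the character $\sum f_\delta\delta\mapsto\sum f_\delta(y)$, so $k=1$. Thus $\Lambda_{yy}$ is commutative, $y$ is free by (\ref{masa}a), and any generator is a link.
\end{proof}

In particular, if $x$ is free, $p\in P$ and $q\in Q$, there are linking maps $\varphi_y$ with $\varphi_y(x)=y$ such that
\begin{equation}\label{atoms}
(pfq)_x=\sum_y(f\circ\varphi_y)\,p_{xy}q_y\qquad\text{for all }f\in C^\infty(Y).
\end{equation}

\section{Links at isometric points}\label{isometric}

\begin{prop}\label{isolink}
If $x\sim y$ and $y$ is isometric, then $\Lambda_{xy}$ contains a link.
\end{prop}

The proof takes this whole section. Write $R=\cO_x$ and $S=\cO_y$, with maximal ideals $\fm$ and $\fn$, and put $\Gamma=\cG_x$, $\Delta=\cH_y$,
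\[
\sA=R\rtimes\Gamma,\qquad\sP=\Lambda_{xy},\qquad\sQ=\Lambda_{yx},\qquad\sB=S\rtimes\Delta.
\]
Use normal coordinates at $y$, so that $\Delta$ is a group of orthogonal linear maps. Choose $p_i\in\sP$ and $q_i\in\sQ$ with $\sum_{i=1}^np_iq_i=1$. Then $e=(q_ip_j)$ is an idempotent of $M_n(\sB)$. We identify $\sA$ with $eM_n(\sB)e$ by $a\mapsto(q_iap_j)$. Then $\sP$ consists of the columns fixed by $e$, and $\sQ$ of the rows fixed by $e$.

Linear maps between rings of germs can be discontinuous, so some care is needed. Call such a map \emph{tame} if, in coordinates, it is induced by a continuous linear map $C^\infty(\RR^d)\to C^\infty(U)$, with $U$ a neighborhood of the base point. Sums and composites of tame maps are tame. By \eqref{Baire}, \emph{an identity between tame maps holds, for given representatives, on a neighborhood that does not depend on the function}. By \eqref{uniform}, for $p\in\sP$ and $q\in\sQ$ we have
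\begin{equation}\label{tame}
pfq=\sum_\gamma T_\gamma(f)\,\gamma\qquad(f\in S)
\end{equation}
with finitely many nonzero $T_\gamma$, all tame. The mirror statement holds too.

We use twice the fact that the complex group algebra of any group has zero Jacobson radical \cite{Ric}.

\subsection*{Step 1: $\fm\sP=\sP\fn$ and $\sQ\fm=\fn\sQ$}
By \eqref{countable}, a simple $\sA$-module of countable dimension contains a nonzero vector killed by $\fm$. Such vectors form a submodule, so $\fm$ kills the module. Since $\sA/\fm\sA=\CC\Gamma$ has zero radical and countable dimension, $\fm\sA$ is the intersection of the annihilators of these modules. The same describes $\fn\sB$. Morita equivalence preserves simplicity and countable dimension, so it matches the two ideals. This is the claim.

\subsection*{Step 2: $\Gamma$ is linearizable}
The Euler vector field $\eps$ at $y$ commutes with $\Delta$. So it extends to a derivation of $\sB$ that kills $\Delta$ and takes values in $\fn\sB$. Let it act entrywise on matrices, and put
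\[
\partial a=e\,\eps(a)\,e,\qquad\partial p=e\,\eps(p),\qquad\partial q=\eps(q)\,e,\qquad\partial b=\eps(b).
\]
This is a derivation of $\left(\begin{smallmatrix}\sA&\sP\\\sQ&\sB\end{smallmatrix}\right)$. For $f\in R$ write $\partial f=\sum\partial_\gamma(f)\gamma$. By \eqref{tame}, only finitely many $\partial_\gamma$ are nonzero, and they are tame. Applying $\partial$ to $fh=hf$ and to $f^\gamma=\gamma f\gamma\inv$ gives
\begin{gather}
(h-h^\gamma)\,\partial_\gamma f=(f-f^\gamma)\,\partial_\gamma h,\label{twisted}\\
\partial(f^\gamma)=\gamma\,\partial(f)\,\gamma\inv+[\partial(\gamma)\gamma\inv,f^\gamma].\label{equivariant}
\end{gather}

The map $\xi=\partial_1$ is a tame derivation of $R$. Leibniz' rule for multiplication by coordinates holds on a fixed neighborhood. There $\xi$ agrees with a complex vector field on polynomials, hence on all functions by continuity. The coefficient of $1$ in \eqref{equivariant} shows that $\xi$ is $\Gamma$-invariant.

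Next, $\partial\sP\subset\sP\fn$, and $\partial$ is the identity on $\sP\fn/\sP\fn^2$. For $f\in\fm$, Step 1 then gives $(\partial f)p=\partial(fp)-f\partial p\equiv fp$ modulo $\fm^2\sP$. Hence
\begin{equation}\label{firstorder}
\partial f\equiv f\pmod{\fm^2\sA}\qquad(f\in\fm).
\end{equation}
So $\xi$ vanishes at $x$, and its linear part is the identity.

We claim that $\xi$ is real. As $\sP\sQ=\sA$, we can choose $p,q$ in \eqref{tame} with $T_1(1)(x)\ne0$. The coefficient of $1$ in $\partial(pfq)=p\,\eps(f)\,q+(\partial p)fq+pf\,\partial q$ gives an identity of tame maps
\[
\xi T_1(f)-T_1(\eps f)=N(f).
\]
Here $N(f)$ is a sum of coefficients of $(\partial p)fq$ and $pf\,\partial q$, of multiples of the $T_\gamma(f)$, and of terms $-\partial_{\gamma\inv}T_\gamma(f)$ with $\gamma\ne1$.

Evaluate at a free point $x'$ close to $x$. By \eqref{atoms}, near a free point each coefficient of a product like $pfq$ is a finite sum $\sum_zw_z\cdot(f\circ\varphi_z)$. The $\varphi_z$ are local diffeomorphisms taking distinct values at that point. By \eqref{twisted}, $(\partial_\gamma h)(x')$ depends only on $h(x')$ and $h(\gamma\inv x')$ when $\gamma\ne1$. So $N(f)(x')$ depends only on the values of $f$ at finitely many points. The derivatives of $f$ on the left side must therefore cancel. That is, $w_z(x')\,(d\varphi_z(\xi_{x'})-\eps_{\varphi_z(x')})=0$ for each term of $T_1$. Since $\sum w_z(x')=T_1(1)(x')\ne0$, the vector $\xi_{x'}$ is real. Free points are dense, so the claim follows.

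By Sternberg's theorem \cite{Stb}, a real vector field whose linear part is the identity is the Euler field of some coordinates. Fix such coordinates $x^a$ for $\xi$. The elements of $\Gamma$ commute with dilations, so they are linear in the $x^a$.

\subsection*{Step 3: the graded equivalence is linear}
Let $V$ and $V'$ be the complexified tangent spaces at $x$ and $y$. By Step 1, the filtrations by powers of $\fm$ and $\fn$ give a Morita equivalence $(\gr\sP,\gr\sQ)$ between $\gr\sA=\CC[V]\rtimes\Gamma$ and $\gr\sB=\CC[V']\rtimes\Delta$. Both groups act faithfully. As $\sP$ is projective over $R$, we have $\gr\sP=\CC[V]\otimes\sP_0$ with $\sP_0=\sP/\fm\sP$.

Right multiplication by a linear form $\eta$ on $V'$ is then given by operators $J_\eta(v)$ on $\sP_0$, linear in $v\in V$. For fixed $v$ and varying $\eta$ they commute. Write $1=\sum q'_jp'_j$ in $\sB$, and apply \eqref{tame} to $pf=\sum(pfq'_j)p'_j$. This shows that for each $p\in\sP_0$, all the vectors $J_\eta(v)^kp$ lie in one finite-dimensional space.

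Each $J_\eta(v)$ is diagonalizable. To see this, let $\fm_v\subset\CC[V]$ be the ideal of $v$, and $\Gamma_v$ its stabilizer. The right module $\gr\sA/\fm_v\gr\sA$ is induced from $\CC\Gamma_v$. Simple $\CC\Gamma_v$-modules induce to simple modules, so its maximal submodules intersect in $0$. The same then holds for the corresponding $\gr\sB$-module, which is $\sP_0$ with $\eta$ acting by $J_\eta(v)$. A simple quotient of the latter is locally finite over $\CC[V']$. So it contains a joint eigenvector, and is spanned by the $\Delta$-translates of that vector. Thus $\eta$ has no Jordan blocks on the simple quotients, nor therefore on $\sP_0$.

By \eqref{MT}, the $J_\eta(v)$ with $\eta$ fixed commute. They split $\sP_0$ into countably many joint eigenspaces. For $v$ outside countably many hyperplanes, these are the eigenspaces of $J_\eta(v)$, and so they are preserved by every $J_{\eta'}(v)$. Such $v$ span $V$, so all the operators commute. Hence $\sP_0$ is spanned by elements $\bar u$ satisfying $\bar uf=(f\circ L)\bar u$ in $\gr\sP$, each for some linear $L:V\to V'$. In the same way, $\sQ_0=\sQ/\fn\sQ$ is spanned by elements $\bar v$ with $\bar vh=(h\circ M)\bar v$, for linear maps $M:V'\to V$.

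Choose two such elements with $\bar u\bar v\ne0$. Then $\bar u\bar vh=(h\circ ML)\bar u\bar v$ for all $h\in\CC[V]$, so $\bar u\bar v$ is a scalar multiple of a single $\gamma$. Multiplying $\bar v$ on the right by the inverse of that element, we get $\bar u\bar v=1$. Then $\bar v\bar u$ is a nonzero idempotent and, by the same argument, a multiple of a single $\delta$. So $\bar v\bar u=1$, $M=L\inv$, and
\begin{equation}\label{graded}
h=\bar u\,(h\circ M)\,\bar v\qquad\text{for all }h\in\CC[V].
\end{equation}
Finally each $\bar v\gamma\bar u$ is a multiple of an element of $\Delta$, which must be $L\gamma L\inv$. So $\Gamma$ is relatively compact in $\mathrm{GL}(V)$.

\subsection*{Step 4: correcting the derivation}
We claim that for each $\gamma\ne1$ there is $c_\gamma\in R$ such that $\partial_\gamma h=c_\gamma(h-h^\gamma)$ for all $h$. By \eqref{twisted}, it suffices to find one real linear form $f$ such that $\ell=f-f^\gamma$ is nonzero and $\partial_\gamma f$ vanishes on the hyperplane $\ell=0$.

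If the fixed space of $\gamma$ has codimension at least $2$, choose linear $f,h$ with $f-f^\gamma$ and $h-h^\gamma$ independent, and apply \eqref{twisted}. Otherwise $\gamma$ is a reflection, since $\Gamma$ is relatively compact. Take $f\ne0$ with $f^\gamma=-f$. The coefficient of $\gamma$ in \eqref{equivariant} shows that $\partial_\gamma f+(\partial_\gamma f)^\gamma$ is a multiple of $f$, so $\partial_\gamma f$ vanishes on the mirror. This proves the claim.

By \eqref{firstorder} each $c_\gamma$ lies in $\fm$. So $c=\sum c_\gamma\gamma$ lies in $\fm\sA$, and $\partial f+[c,f]=\xi f$ for $f\in R$. Put
\[
C=(2e-1)\,\eps(e)+c\in M_n(\fn\sB).
\]
Using $e\,\eps(e)\,e=0$, one finds $\eps(a)+[C,a]=\partial a+[c,a]$ for $a\in\sA$. Writing $\theta^a\in M_n(\fn\sB)$ for the matrix of the coordinate $x^a$, we obtain
\begin{equation}\label{Lax}
\eps(e)+[C,e]=0,\qquad\eps(\theta^a)+[C,\theta^a]=\theta^a.
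\end{equation}

\subsection*{Step 5: integration}
Choose a closed ball $D$ centered at $y$ on which $e$, $\theta^a$ and $C$ are represented and \eqref{Lax} holds. The matrix of $f\in R$ depends tamely on $f$, and the matrix of $x^af$ is $\theta^a$ times that of $f$. So after shrinking $D$ there is a finite set $F\subset\Delta$ with this property: for every polynomial $h$, the matrix $h(\theta)e$, computed over $D$, involves only elements of $F$.

Since $\Delta$ acts on $D$ by isometries, the series $\sum b_\delta\delta$ with $\sum\|b_\delta\|_{C^k(D)}<\infty$ form a Banach algebra $\mathcal B_k$. Let $b[s]$ be the result of composing the coefficients of $b$ with the dilation by $s\in[0,1]$. The map $b\mapsto b[s]$ is multiplicative. The paths
\[
e_s=e[s],\qquad\theta^a_s=s\inv\theta^a[s],\qquad C_s=s\inv C[s]
\]
extend smoothly to $s=0$ in every $M_n(\mathcal B_k)$. By \eqref{Lax}, $\dot e_s=-[C_s,e_s]$ and $\dot\theta^a_s=-[C_s,\theta^a_s]$. Solve $\dot g_s=-C_sg_s$ with $g_0=1$. Then $g_1$ is invertible in every $M_n(\mathcal B_k)$, and conjugates $e_0,\theta_0^a$ to $e,\theta^a$.

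Regard $\bar u$ as a column and $\bar v$ as a row over $\CC\Delta$. By \eqref{graded}, $e_0=\bar u\bar v$ and $\theta_0^a=\bar u(x^a\circ M)\bar v$. So $u=g_1\bar u$ and $v=\bar vg_1\inv$ satisfy
\begin{equation}\label{almost}
vu=1,\qquad u\,(h\circ M)\,v=h(\theta)e\quad\text{for all polynomials }h.
\end{equation}

It remains to see that $u=\sum u_\delta\delta$ and $v=\sum v_\delta\delta$ are finite sums near $y$. For $\sigma\notin F$, the coefficient of $\sigma$ in \eqref{almost} gives
\[
\sum_\delta u_\delta(w)\,v_{\delta\inv\sigma}(\delta\inv w)\,f(\delta\inv w)=0
\]
for all $w\in D$ and all polynomials $f$. Suppose that $w$ has trivial stabilizer in $\Delta$. Then the points $\delta\inv w$ are distinct, and the sum is the integral of $f$ against a finite matrix-valued measure on $D$. By Weierstrass' theorem this measure is zero. Such $w$ are dense, so
\[
u_\delta(w)\,v_{\delta'}(\delta\inv w)=0\qquad\text{for all }w\in D,\text{ whenever }\delta\delta'\notin F.
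\]
This is a column times a row, so at each $w$ one factor vanishes. As $vu=1$, some $u_{\delta_0}$ and some $v_{\delta_1}$ are nonzero at $y$, hence on a smaller ball. On that ball, $v_{\delta'}=0$ unless $\delta'\in\delta_0\inv F$, and $u_\delta=0$ unless $\delta\in F\delta_1\inv$.

So $u\in\sP$ and $v\in\sQ$. By \eqref{almost} they are mutually inverse, and $vx^au=x^a\circ M$. These functions span the linear forms at $y$. Taking commutants and using (\ref{masa}a), we get $vRu=S$. Thus $u$ is a link, and \eqref{isolink} is proved.\qed

\section{End of proofs}\label{proofs}

\begin{proof}[Proof of \eqref{main}]
(a) Let $X_0\subset X$ and $Y_0\subset Y$ be the sets of endpoints of links. They are open by \eqref{spread}. They are invariant, because the product of a link and an arrow is a link. They contain all isometric points by \eqref{local}, \eqref{isolink} and its mirror. In particular they contain the free points, so they are dense.

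Let $\varphi,\varphi'$ be linking maps, with links $u$ at $x$ and $u'$ at $x'$, and let $h\in\cH$ be an arrow from $\varphi'(x')$ to $\varphi(x)$. Then $w=uhu'^{-1}\in\Lambda_{xx'}$ is invertible, so one of its coefficients is nonzero at $x$. It satisfies $wf=(f\circ\varphi'^{-1}h\inv\varphi)w$ for all $f\in\cO_{x'}$. By (\ref{masa}b), $\varphi'^{-1}h\inv\varphi\in\cG$. Together with the mirror statement, this says that the linking maps form an equivalence from $\cG|_{X_0}$ to $\cH|_{Y_0}$.

(b) Under either hypothesis $X_0=X$. By \eqref{local}, every orbit of $\cH$ corresponds to an orbit in $X_0$, so $Y_0=Y$. The converse is known \cite{Mr99}. An equivalence generates, with $\cG$ and $\cH$, a pseudogroup on $X\sqcup Y$ in which $X$ and $Y$ each meet all orbits, and its convolution algebra serves as $\Lambda$.
\end{proof}

\begin{proof}[Proof of \eqref{actions}]
Conjugate actions have isomorphic algebras. Conversely, (\ref{main}b) gives an equivalence, which we enlarge by composing its members with $\Gamma$ and $\Delta$. Let $Z$ be the space of germs of its members. Over the domain of a member $\varphi$, it consists of the germs of the $\delta\varphi$, $\delta\in\Delta$, and these are distinct at every point. So the source map $Z\to X$ is a covering, and likewise the target map $Z\to Y$.

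A component of $Z$ therefore maps diffeomorphically onto both $X$ and $Y$. This gives a diffeomorphism $\varphi:X\to Y$ whose germs lie in $Z$. For $\gamma\in\Gamma$, the map $\varphi\gamma\varphi\inv$ agrees near each point with a unique element of $\Delta$. That element is locally constant, hence constant. So $\varphi\Gamma\varphi\inv\subset\Delta$, and equality holds by symmetry.
\end{proof}

\begin{proof}[Proof of \eqref{dense}]
Clearly (d) $\Rightarrow$ (b) $\Rightarrow$ (a). Right translations act freely, so (a) $\Rightarrow$ (c) by \eqref{actions}.

Assume (c). Composing with a left translation, we get a diffeomorphism $F$ with $F(H)=H'$. By \cite{CZ}, the right-invariant Maurer--Cartan form $\omega$ of $G$ descends to $G/H$, and its components are a basis of the $1$-forms there. The same holds for $\omega'$ on $G'/H'$. So $F^*\omega'=\ell\circ\omega$ for a linear bijection $\ell:\mathfrak g\to\mathfrak g'$. By the Maurer--Cartan equation $\ell$ preserves brackets, so it integrates to an isomorphism $\Phi:G\to G'$.

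A local lift to $G'$ of $g\mapsto F(gH)$ pulls $\omega'$ back to $\Phi^*\omega'$. So it is locally $\Phi$ followed by a right translation. Hence the coset $\Phi(g)\inv F(gH)$ is locally constant in $g$, and $F(gH)=\Phi(g)H'$ for all $g$. As $F$ is a bijection, $\Phi(H)=H'$.
\end{proof}

\section{Examples}\label{examples}

\begin{exam}\label{completion}
Let $1,\alpha,\beta$ be rationally independent. Let $\ZZ^2$ act on the circle by the rotations $\alpha$ and $\beta$, and let $\ZZ$ act on the $2$-torus by the rotation $(\alpha,\beta)$. The quotients are
\[
\RR/(\ZZ+\alpha\ZZ+\beta\ZZ)\qquad\text{and}\qquad\RR^2/(\ZZ^2+(\alpha,\beta)\ZZ).
\]
By \cite{CZ} their de Rham cohomologies are $\bigwedge^\bullet\RR$ and $\bigwedge^\bullet\RR^2$, so by (\ref{main}b) the two smooth crossed products are not Morita equivalent. Yet both have the same Schwartz completion. It consists of the series $\sum c_{klm}U^kV^lW^m$ with rapidly decreasing coefficients, where
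\[
VU=\mathrm e^{2\pi\mathrm i\alpha}UV,\qquad WU=\mathrm e^{2\pi\mathrm i\beta}UW,\qquad VW=WV.
\]
They also share their $C^*$-completion and their subalgebra of Laurent polynomials. So the theorem fails both for larger and for smaller algebras.
\end{exam}

\begin{exam}
Theorem (\ref{main}b) applies to the holonomy pseudogroup, on a complete transversal, of any Riemannian foliation or foliation with finite holonomy groups. It also applies to any minimal foliation with Hausdorff holonomy groupoid, such as a minimal analytic one. In these cases the algebra determines every transverse invariant, including the codimension, the basic cohomology and the classifying space of the pseudogroup. The theorem likewise covers the quasifolds of \cite{IP} whose isotropy groups are isometric, such as the toric ones. Combined with \cite{IP,KM}, it says that two of these are diffeomorphic if and only if their smooth algebras are Morita equivalent.
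\end{exam}

\begin{exam}
Let $f$ be a diffeomorphism of the circle with irrational rotation number. Suppose that $C^\infty(S^1)\rtimes_f\ZZ$ is Morita equivalent to the algebra of an irrational rotation. Apply \eqref{actions} to the lifted actions of $\ZZ^2$ on $\RR$. It follows that $f$ preserves a smooth positive density, and so is smoothly conjugate to a rotation. Thus the algebra detects Arnol'd's diffeomorphisms \cite{Arn}, which are conjugate to rotations only topologically and have the same $C^*$-algebras as those rotations.
\end{exam}

\begin{exam}
Sections \ref{germs} and \ref{free} also apply to $C_c(\cG)$, for effective étale groupoids that are locally compact, Hausdorff and second countable. Two changes are needed. In \eqref{masa}, use all of $\cO_x$ in place of coordinates, with \eqref{Baire} to obtain a common neighborhood. At the end of \eqref{countable}, if $f$ vanishes on $Z$, let $h=1/\log(2+1/|f|)$, extended by $0$. Some power $h^k$ lies in $I$, and $f$ is a continuous multiple of $h^k$, so $f\in I$. Hence \emph{Theorem \eqref{main} holds for $C_c(\cG)$, with `free' in place of `isometric'}.

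Finite isotropy must be excluded here. Let $F$ be $\ZZ/4$ or $(\ZZ/2)^2$, acting by translations on the one-point compactification $X$ of $\mathbf N\times F$. In both cases $C(X)\rtimes F$ is the algebra of convergent sequences of $4\times4$ matrices with diagonal limit, although the isotropy groups at infinity differ. So \eqref{isolink} depends on smoothness.
\end{exam}

\appendix
\section{Diagonalizable pencils}\label{pencils}

In finite dimensions the following is a theorem of Motzkin and Taussky \cite{MT}. We adapt the proof in \cite[II.2.5]{Kat}.

\begin{lemm}\label{MT}
Let $T_0,T_1$ be endomorphisms of a complex vector space $E$, all of whose linear combinations are diagonalizable. Put $T(\kappa)=T_0+\kappa T_1$. Suppose that for each $p\in E$ the vectors $T(\kappa)^kp$, for $\kappa\in\CC$ and $k\geqslant0$, span a finite-dimensional space. Then $T_0$ and $T_1$ commute.
\end{lemm}

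\begin{proof}
Fix $p$, and let $W$ be that span. The minimal polynomial of $T$ on $p$ over $\CC(\kappa)$ has simple roots, since this is so at generic values of $\kappa$. Hence $p=\sum_\lambda p_\lambda$ with $Tp_\lambda=\lambda p_\lambda$. Here the distinct functions $\lambda$ and the nonzero $W$-valued functions $p_\lambda$ are meromorphic on a compact Riemann surface covering the $\kappa$-sphere.

Near a point over $\kappa_0\in\CC$, divide $p_\lambda$ by a power of a local parameter to get a holomorphic $w$ with value $w_0\ne0$. Then $\lambda$ is holomorphic there, with some value $\lambda_0$. Let $\Pi$ be the projection of $E$ onto the $\lambda_0$-eigenspace of $T(\kappa_0)$, along the others. Applying it to $Tw=\lambda w$ gives
\begin{equation}\label{slope}
(\lambda-\lambda_0)\,\Pi w=(\kappa-\kappa_0)\,\Pi T_1w,\qquad\Pi w_0=w_0.
\end{equation}
So $\lambda-\lambda_0=O(\kappa-\kappa_0)$, and $d\lambda/d\kappa$ has no pole at that point. The same argument for $T_1+\kappa\inv T_0$ gives $\lambda=\text{const}\cdot\kappa+O(1)$ over $\infty$, so there is no pole there either. Hence $\lambda=a+b\kappa$, and the $p_\lambda$ are rational functions of $\kappa$.

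Now \eqref{slope} gives $\Pi T_1w_0=bw_0$. The pairs $(\lambda_0,b)$ are distinct for distinct $\lambda$, so the leading coefficients $w_0$ of the various $p_\lambda$ at $\kappa_0$ are linearly independent. Since $\sum p_\lambda$ has no pole, no $p_\lambda$ has one. The same holds at $\infty$. So the $p_\lambda$ are constant, and $p$ is a sum of joint eigenvectors of $T_0$ and $T_1$.
\end{proof}

\end{document}
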